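\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\Z{\mathbb Z}

\begin{document}

\title{On Bourgain's homogenization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Bourgain's theorem on the averaged inverse of a random divergence form operator, with the improved exponent of Kim and Lemm, from one elementary weighted $\ell^2$ inequality.
\end{abstract}

\maketitle

\section{Introduction and Statement}

Fix $d\geq 1$ and a family $(\sigma_x)_{x\in\Z^d}$ of bounded, centered, real i.i.d.\ random variables, realized as the coordinates of a product space $\Omega$. With $\nabla_ju(x)=u(x+e_j)-u(x)$ and $-\Delta=\nabla^*\nabla$, put
\begin{equation}
L_\omega=-\Delta+\delta\nabla^*\sigma\nabla .
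\end{equation}
After rescaling $\delta$ we may assume $|\sigma_x|\leq1$. If $L_\omega u_\omega=f$ with $f$ deterministic, the expectation $\langle u_\omega\rangle$ solves $A\langle u_\omega\rangle=f$, where
\begin{equation}
A=\langle L_\omega^{-1}\rangle^{-1}.
\end{equation}
Both inverses are made precise in \S2. Throughout, $c,C,C_0$ are positive constants depending only on $d$.

\begin{theorem}
Let $0<\ve<1$ and $|\delta|<c\ve$. Then
\begin{equation}\label{form}
A=\nabla^*(1+K_1)\nabla,
\end{equation}
where $K_1$ is convolution with a $d\times d$ matrix kernel satisfying
\begin{equation}\label{decay}
|K_1(x)|\leq C\ve^{-1}\delta^2\,(1+|x|)^{-3d+\ve}\qquad(x\in\Z^d).
\end{equation}
Consequently, for each integer $1\leq m\leq 2d$,
\begin{equation}\label{symbol}
\hat K_1(\xi)=T_{m-1}(\xi)+O_{d,\ve}\big(\delta^2|\xi|^{m-\ve}\big),
\end{equation}
where $T_{m-1}$ is the Taylor polynomial of $\hat K_1$ at $0$ of order $m-1$.
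\end{theorem}

\noindent{\bf Remarks}

\begin{enumerate}
\item
Bourgain's theorem \cite{B} is the kernel bound with exponent $-2d+\ve$, together with its consequence, the case $m=d$ of \eqref{symbol}. The arXiv version of \cite{B} prints the conclusion as $\hat K_1(\xi)=O(\delta|\xi|^{d-\ve})$. This has to be read modulo the Taylor polynomial, since $\hat K_1(0)\neq0$ in general; see \eqref{zero} below. The exponent $-3d+\ve$ and the range $|\delta|<c\ve$ are due to Kim and Lemm \cite{KL}, who also have a sharper prefactor. Only the proof given here is new.
\medskip

\item
The arguments of \cite{B,KL} start from a series of Sigal \cite{S}; related formulas go back to Conlon and Naddaf, see \cite[\S2.2]{DLP}. Each term is written as a sum over paths, which are sorted by their longest step and by their self-intersections. The pieces are bounded through the $\ell^p$ theory of truncated singular integrals \cite[Lemma 1]{B}, and are made disjoint by means of Steinhaus variables and Markov's polynomial inequality. Duerinckx, Lemm and Pagano \cite{DLP} avoid this last step for Gaussian coefficients by Malliavin calculus, and point out that Glauber calculus does the same in the i.i.d.\ case. Conlon and Dabkowski \cite{CD} replace it by a covariance formula. Both papers still build on Bourgain's deterministic lemma.
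\medskip

\item
We keep the series, but use no paths, no $\ell^p$ theory and no covariance estimate. The whole series is conjugated by one weight, in the manner of Combes and Thomas \cite{CT}, and summed in operator norm. The new ingredient is the weight \eqref{weight}, which depends on the lattice site and also on the component in Hoeffding's decomposition \cite{H} of $L^2(\Omega)$. Working with such pairs is familiar in physics as the augmented space formalism \cite{M}. Lemma \ref{det} is a two-center variant of Stein's power weight inequality \cite{St} (see also \cite{SW}), and is proved in full.
\end{enumerate}

\section{The Expansion}

Write $\ell^2=\ell^2(\Z^d;\mathbb C^d)$ and $\hat v(\xi)=\sum_xv(x)e^{-ix\cdot\xi}$ for $\xi\in[-\pi,\pi]^d$. Let $K=\nabla(-\Delta)^{-1}\nabla^*$ be the operator on $\ell^2$ with symbol
$$
\hat K=\frac{gg^*}{|g|^2},\qquad g(\xi)=(e^{i\xi_j}-1)_{1\leq j\leq d}.
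$$
It is an orthogonal projection with null space $\{v:\nabla^*v=0\}$. Its range consists of the $v\in\ell^2$ with $\nabla_iv_j=\nabla_jv_i$ for all $i,j$, that is, of the square summable gradients. We also need the standard bound
\begin{equation}\label{size}
|K(z)|\leq C|z|^{-d}\qquad(z\neq0).
\end{equation}
To check it, note that $|\partial^\alpha\hat K(\xi)|\leq C_\alpha|\xi|^{-|\alpha|}$ and split the Fourier integral smoothly at $|\xi|\sim1/|z|$. The inner part is $O(|z|^{-d})$ by volume, and so is the outer part after $d+1$ integrations by parts.

On $L^2(\Omega;\ell^2)$, let $b$ be the multiplication $(bv)(z)=\delta\sigma_zv(z)$, let $P$ be the expectation, and let $P^\bot=1-P$. Then $\|b\|\leq|\delta|$ and $K$ commutes with $P$. We identify the range of $P$ with $\ell^2$ and assume $|\delta|\leq\frac12$.

We regard $L_\omega$ as a map from $\{u:\nabla u\in\ell^2\}$, modulo constants, to $\nabla^*\ell^2$. For $F\in\ell^2$ and $v=\nabla u$, the equation $L_\omega u=\nabla^*F$ is equivalent to
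\begin{equation}\label{eq}
v+Kbv=KF.
\end{equation}
Since $\|Kb\|<1$, this has a unique solution, which lies in the range of $K$. So $L_\omega$ is bijective. Applying $P^\bot$ to \eqref{eq} gives $v+KP^\bot bv=Pv$, whence $v=\sum_{n\geq0}(-KP^\bot b)^nPv$. We insert this in the averaged equation $\nabla^*(Pv+Pbv)=\nabla^*F$. As $PbP=0$, the result is
$$
\nabla^*(1+K_1)\nabla\langle u_\omega\rangle=\nabla^*F,
$$
where $K_1$ is Sigal's series
\begin{equation}\label{series}
K_1=\sum_{n\geq1}(-1)^nPb(KP^\bot b)^nP .
\end{equation}
By stationarity, $K_1$ is a convolution operator on $\ell^2$. Moreover $\|K_1\|\leq\frac12$, so $\nabla^*(1+K_1)\nabla$ is bijective for the same reason as $L_\omega$. This proves \eqref{form}.

We note for Remark (1) that the first term of \eqref{series} is the constant matrix $-\delta^2\langle\sigma_0^2\rangle K(0)$, and that $K(0)$ has diagonal entries $1/d$. Therefore
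\begin{equation}\label{zero}
\hat K_1(\xi)_{jj}=-\delta^2\langle\sigma_0^2\rangle/d+O(|\delta|^3)\quad\text{uniformly in }\xi .
\end{equation}

\section{A weighted inequality}

From now on we fix the point $x\in\Z^d$ at which $K_1$ is to be estimated. Define the integer $N\geq0$ by $2^N\leq\max(|x|,1)<2^{N+1}$. For $1\leq j\leq N$ let $r_j=2^{-j-1}|x|$, so that $\frac12\leq r_j\leq\frac14|x|$, and set
\begin{equation}
h(z)=\#\{j:|z-x|\leq r_j\}-\#\{j:|z|\leq r_j\}.
\end{equation}
At most one of the two counts is nonzero. Thus $h$ numbers the dyadic shells around $0$ and around $x$, and it increases from $h(0)=-N$ to $h(x)=N$.

\begin{lemma}\label{det}
Let $0\leq a<d/2$, and let $\vp:\Z^d\to\mathbb R$ satisfy
\begin{equation}\label{lip}
|\vp(z)-\vp(w)|\leq|h(z)-h(w)|\quad\text{for all }z,w .
\end{equation}
Then
$$
\|2^{a\vp}K2^{-a\vp}\|_{\ell^2\to\ell^2}\leq\frac{C_0}{d-2a}.
$$
\end{lemma}

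\begin{proof}
Let $\chi_j$ be the indicator function of $\{h=j\}$, which vanishes unless $|j|\leq N$. We first show that
\begin{equation}\label{block}
\|\chi_jK\chi_k\|\leq C2^{-d|j-k|/2}.
\end{equation}
For $|j-k|\leq1$ this follows from $\|K\|\leq1$. Otherwise we use the Hilbert--Schmidt norm, whose square is, by \eqref{size}, at most a constant times
$$
I_{jk}=\sum_{h(z)=j}\ \sum_{h(w)=k}|z-w|^{-2d}.
$$
Since $h(x-z)=-h(z)$, we have $I_{jk}=I_{kj}=I_{-j,-k}$. So we may assume $j\geq1$ and $j\geq k+2$. Then $|z-x|\leq r_j$, which leaves at most $Cr_j^d$ choices for $z$.

If $k\geq0$, then $|w-x|>r_{k+1}\geq2r_j$. Hence $|z-w|\geq r_{k+1}/2$ and
$$
I_{jk}\leq Cr_j^d\,r_{k+1}^{-d}\leq C2^{-d(j-k)}.
$$
If $k<0$, then $|w|\leq r_{|k|}$. Hence $|z-w|\geq|x|/2$ and
$$
I_{jk}\leq Cr_j^d\,r_{|k|}^d\,|x|^{-2d}\leq C2^{-d(j-k)}.
$$
This proves \eqref{block}.

By \eqref{lip}, $\vp$ has a constant value $t_j$ on each nonempty level set $\{h=j\}$, and $|t_j-t_k|\leq|j-k|$. Write
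$$
2^{a\vp}K2^{-a\vp}=\sum_{s\in\Z}\ \sum_{j-k=s}2^{a(t_j-t_k)}\chi_jK\chi_k .
$$
For fixed $s$, the terms of the inner sum act on mutually orthogonal subspaces and have mutually orthogonal ranges. By \eqref{block}, that sum has norm at most $C2^{-(d/2-a)|s|}$. Summing over $s$ gives the lemma.
\end{proof}

\section{Use of the independence}

Let $E_y$ denote integration in the single variable $\sigma_y$. For finite $S\subset\Z^d$ put
$$
\Pi_S=\prod_{y\in S}(1-E_y)\prod_{y\notin S}E_y ,
$$
where the second product integrates out all variables outside $S$. These are mutually orthogonal projections on $L^2(\Omega)$, and $\Pi_\emptyset=P$. Their sum is the identity, as one sees on the dense set of functions of finitely many variables. This is Hoeffding's decomposition.

Define
\begin{equation}\label{weight}
\vp_S(z)=2\max_{S\cup\{z\}}h+2\min_{S\cup\{z\}}h-h(z),
\end{equation}
and, for $0\leq a<d/2$, let $W$ act on $L^2(\Omega;\ell^2)$ by
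\begin{equation}\label{W}
(Wv)(z)=\sum_S2^{a\vp_S(z)}\,\Pi_Sv(z).
\end{equation}
Since $|h|\leq N$, both $W$ and $W^{-1}$ are bounded.

\begin{lemma}\label{conj}
The operator $W$ satisfies
\begin{gather}
WP=PW=2^{3ah}P,\label{one}\\
Wb=bW,\label{two}\\
\|WKP^\bot W^{-1}\|\leq\frac{C_0}{d-2a}.\label{three}
\end{gather}
\end{lemma}

\begin{proof}
Identity \eqref{one} holds because $\vp_\emptyset=3h$.

Next, $\vp_S(z)=\vp_{S\cup\{z\}}(z)$, so the terms of \eqref{W} can be paired:
$$
(Wv)(z)=\sum_{S\not\ni z}2^{a\vp_S(z)}\big(\Pi_S+\Pi_{S\cup\{z\}}\big)v(z).
$$
The projection $\Pi_S+\Pi_{S\cup\{z\}}$ involves only the $E_y$ with $y\neq z$. It therefore commutes with multiplication by $\sigma_z$, and \eqref{two} follows.

Finally, $K$ acts on the lattice variable alone, and $P^\bot$ removes the component $S=\emptyset$. So on $\ell^2\otimes L^2(\Omega)$ we have the orthogonal sum
$$
WKP^\bot W^{-1}=\sum_{S\neq\emptyset}\big(2^{a\vp_S}K2^{-a\vp_S}\big)\otimes\Pi_S .
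$$
For $S\neq\emptyset$ let $\alpha=\min_Sh$ and $\beta=\max_Sh$. Then $\vp_S=\Phi\circ h$, where
$$
\Phi(t)=2\max(t,\beta)+2\min(t,\alpha)-t .
$$
This continuous function has slope $-1$ on $(\alpha,\beta)$ and slope $1$ outside $[\alpha,\beta]$. Hence $\vp_S$ satisfies \eqref{lip}, and Lemma \ref{det} gives \eqref{three}.
\end{proof}

\begin{proof}[Proof of the Theorem]
Take $a=d/2-\ve/6$ and conjugate \eqref{series} by $W$. By \eqref{one} and \eqref{two},
$$
2^{3ah}K_12^{-3ah}=\sum_{n\geq1}(-1)^nPb\,\big(WKP^\bot W^{-1}\,b\big)^nP .
$$
If $|\delta|\leq\ve/(6C_0)$, then \eqref{three} yields
$$
\|2^{3ah}K_12^{-3ah}\|_{\ell^2\to\ell^2}\leq|\delta|\sum_{n\geq1}\Big(\frac{3C_0|\delta|}{\ve}\Big)^n\leq\frac{6C_0\delta^2}{\ve}.
$$
The $(x,0)$ entry of the operator on the left is $2^{6aN}K_1(x)$. Since $6a=3d-\ve$ and $2^N\geq(1+|x|)/4$, this is \eqref{decay}.

For $1\leq m\leq2d$, \eqref{decay} implies $|K_1(y)|\leq C\ve^{-1}\delta^2(1+|y|)^{-d-m+\ve}$, so $\hat K_1\in C^{m-1}$. Taylor's formula for $e^{-iy\cdot\xi}$ gives
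$$
|\hat K_1(\xi)-T_{m-1}(\xi)|\leq2\sum_y|K_1(y)|\min\big\{(|y||\xi|)^m,(|y||\xi|)^{m-1}\big\}.
$$
Each of the ranges $|y|\leq1/|\xi|$ and $|y|>1/|\xi|$ contributes $O_{d,\ve}(\delta^2|\xi|^{m-\ve})$, which proves \eqref{symbol}.
\end{proof}

\end{document}
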